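\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathrm{k}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Derived invariants for gentle algebras via a trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the function of Avella-Alaminos and Geiss is a
derived invariant of gentle algebras, over any field and in any global
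dimension. A gentle algebra is its own orthogonal complement in a product of
matrix algebras. This yields a triangle for each perfect complex, and the
invariance comes from a parity count in that triangle. No classification of
modules or complexes is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be a field and $A=\kk Q/\langle\cP\rangle$ a finite-dimensional
gentle algebra. Avella-Alaminos and Geiss \cite{AG} read off from $(Q,\cP)$ a
function $\phi_A:\mathbb{N}^2\to\mathbb{N}$, which we recall in Section
\ref{comb}. We give a new proof of their main theorem.

\medskip
\noindent{\bfseries Theorem A.} {\em Derived equivalent gentle algebras $A$
and $B$ satisfy $\phi_A=\phi_B$.}
\medskip

The proof in \cite{AG} passes to the repetitive algebra and uses the
description of its Auslander-Reiten sequences \cite{BR}. The value
$\phi_A(1,1)$ then requires the invariance of the number of arrows, which is
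obtained from the derived invariance and the structure of the neutral
component of the outer automorphism group. Later, $\phi_A$ was interpreted in
terms of the Auslander-Reiten triangles of perfect complexes \cite{Bo,GZ} and
of the boundary of a surface \cite{OPS,LP,Op,APS}. These approaches rest on a
classification of the indecomposable objects, such as \cite{BM}.

Our argument runs as follows. Each permitted thread $H$ defines a uniserial
module $M_H$. The Nakayama functor $\nu$ permutes these modules up to shift,
and its orbits give the values $\phi_A(n,m)$ with $n\geq1$. The difficulty is
to show that a derived equivalence respects these modules. A trace form on
$\Lambda=\prod_H\End_\kk(M_H)$ identifies $\Lambda/A$ with the dual of $A$, up
to signs. So each perfect complex $X$ without self-extensions in degree one
lies in a triangle
\[
X\to E\to\nu X\to X[1]
\]
where $E$ is a direct sum of an \emph{even} number of shifted modules $M_H$.
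If $X$ comes from a thread of another gentle algebra, this parity forces the
triangle to split, see Section \ref{inv}. The values $\phi_A(0,m)$ are read
from the singularity category, and $\phi_A(1,1)$ from the number of vertices.
The invariance of the number of arrows \cite[Proposition B]{AG} thus becomes a
consequence of the theorem.

\medskip
\noindent{\bfseries Corollary B.} {\em The quivers of derived equivalent
gentle algebras have equally many arrows and equally many cycles.}
\medskip

The closest earlier work is that of Gnedin \cite{Gn} and of Guo and Zhang
\cite{GZ}. Gnedin treats gentle orders, which are infinite-dimensional. He
factors their Nakayama functor into twist functors and an involution, and
proves the analogue of Theorem A for them. Guo and Zhang compute the morphisms
between the modules $M_H$ and classify the exceptional cycles of length at
least two, using \cite{BM,Bo,ALP}. The interpretation of $\phi_A(0,m)$ is due
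to Kalck \cite{Ka}. We prove everything that we need from these sources.
Further credits are given in Section \ref{disc}.

\section{Preliminaries}

\subsection{Gentle algebras}

Let $Q=(Q_0,Q_1,s,e)$ be a finite connected quiver; its number of cycles is
$\#Q_1-\#Q_0+1$. The path $\beta\alpha$ runs first through $\alpha$. Modules
are finite-dimensional left modules, $D=\Hom_\kk(-,\kk)$, and $P_v=A1_v$ for
$v\in Q_0$.

A finite-dimensional algebra $A=\kk Q/\langle\cP\rangle$, with $\cP$ a set of
paths of length two, is \emph{gentle} if the following holds. At each vertex
at most two arrows start and at most two end. Each arrow is followed by at
most one arrow with product in $\cP$ and by at most one with product not in
$\cP$, and likewise with ``preceded'' in place of ``followed''.

Working one vertex at a time, we can therefore choose signs
$\sigma,\varepsilon:Q_1\to\{\pm1\}$ with these properties, see
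\cite[Section 2]{Bo}. Two different arrows with the same start have opposite
$\sigma$, two with the same end have opposite $\varepsilon$, and a path
$\beta\alpha$ belongs to $\cP$ exactly when
$\sigma(\beta)=\varepsilon(\alpha)$.

If $A=\kk$, then an algebra derived equivalent to $A$ has only one
indecomposable module, so it is $\kk$ if it is gentle. We may thus assume from
now on that our quivers have at least one arrow.

\subsection{Threads}\label{threads}

Put $W=Q_0\times\{\pm1\}$, and write $\bar x=(v,-c)$ for $x=(v,c)$. Let $\tQ$
be the quiver with vertex set $W$ and arrow set $Q_1$, where $\alpha$ goes
from
\[
\ts(\alpha)=(s(\alpha),\sigma(\alpha))\quad\text{to}\quad
\te(\alpha)=(e(\alpha),-\varepsilon(\alpha)).
\]
The maps $\ts$ and $\te$ are injective, and
\begin{equation}\label{rel}
\beta\alpha\neq0\text{ in }A\iff\ts(\beta)=\te(\alpha),\qquad
\beta\alpha\in\cP\iff\ts(\beta)=\overline{\te(\alpha)}.
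\end{equation}
So the non-trivial paths of $\tQ$ form a basis of the radical $J$ of $A$. As
$\dim A<\infty$, each component $H$ of $\tQ$ is a linearly oriented line, with
a first vertex $\ts(H)=(s(H),\sigma(H))$ and a last vertex
$\te(H)=(e(H),-\varepsilon(H))$. These components, with these signs, are the
\emph{permitted threads} of \cite{AG}. The isolated vertices of $\tQ$ are the
trivial ones.

A non-trivial \emph{forbidden thread} is a maximal path $\alpha_l\cdots\alpha_1$
of distinct arrows of $Q$ with all $\alpha_{i+1}\alpha_i\in\cP$. Its signs are
$\sigma(\alpha_1)$ and $\varepsilon(\alpha_l)$. There is a trivial forbidden
thread at $v$, with both signs equal to $c$, if no arrow starts at $(v,c)$ and
none ends at $(v,-c)$.

\subsection{Derived categories}\label{der}

Let $D^b(A)$ be the bounded derived category of $A$-modules. Equivalences are
$\kk$-linear and triangulated, and $\Hom$ without subscript is taken in
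$D^b(A)$. An object is \emph{perfect} if it is isomorphic to a bounded complex
$X$ of projective modules, and then we put $\nu X=DA\otimes_AX$. The
\emph{singularity category} $\Dsg(A)$ is the Verdier quotient of $D^b(A)$ by
the perfect objects. We use these standard facts on finite-dimensional
algebras, cf.\ \cite{Ha}.
\begin{enumerate}
\item[(i)] The Krull-Schmidt theorem holds in $D^b(A)$.
\item[(ii)] $X$ is perfect if and only if, for each $Y$, we have
$\Hom(X,Y[i])=0$ for $i\gg0$.
\item[(iii)] For perfect $X$ there is an isomorphism
$\Hom(Y,\nu X)\cong D\Hom(X,Y)$, natural in $Y\in D^b(A)$.
\item[(iv)] The Grothendieck group of $D^b(A)$ is free of rank $\#Q_0$.
\end{enumerate}
Consequently an equivalence $F:D^b(A)\to D^b(B)$ preserves perfect objects,
satisfies $F\nu X\cong\nu FX$ for perfect $X$, induces an equivalence
$\Dsg(A)\to\Dsg(B)$, and preserves the number of vertices.

\section{Combinatorial description of the invariant}\label{comb}

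The procedure of \cite[Section 3]{AG} leads from a permitted thread to the
forbidden thread $\Pi$ with the same end and opposite $\varepsilon$, and then
to the permitted thread with the same start as $\Pi$ and opposite $\sigma$. A
cycle of this procedure with $n$ permitted threads, whose forbidden threads
have total length $m$, contributes the pair $(n,m)$. An oriented cycle of $m$
distinct arrows in which all cyclically consecutive products lie in $\cP$
contributes $(0,m)$. The number of contributions equal to $(n,m)$ is
$\phi_A(n,m)$.

Each element of $W$ is either the start of a unique arrow or the end of a
unique permitted thread, and dually. Hence we get a permutation $\pi$ of $W$
by setting
\[
\pi(\ts(\alpha))=\overline{\te(\alpha)},\qquad\pi(\te(H))=\overline{\ts(H)}.
\]
An orbit of $\pi$ has \emph{type} $(n,m)$ if it consists of $n$ ends of
threads and $m$ starts of arrows.

For a permitted thread $H$ put $x_i=\pi^{i+1}(\te(H))$. Let $l=l_H\geq0$ be
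minimal such that $x_l$ is the end of a permitted thread, and call this thread
$H'$. There are then arrows $\alpha_1,\dots,\alpha_l$ with
\begin{equation}\label{step}
\ts(H)=\bar x_0,\qquad\ts(\alpha_i)=x_{i-1},\qquad\te(\alpha_i)=\bar x_i,
\qquad\te(H')=x_l.
\end{equation}

\begin{lemma}\label{orbits}
The number of $\pi$-orbits of type $(n,m)$ is $\phi_A(n,m)$. In particular,
\begin{equation}\label{count}
\sum(n+m)\,\phi_A(n,m)=2\,\#Q_0,\qquad\sum m\,\phi_A(n,m)=\#Q_1.
\end{equation}
\end{lemma}

\begin{proof}
No arrow ends at $\bar x_0$ and none starts at $x_l$. So by \eqref{rel},
$\Pi=\alpha_l\cdots\alpha_1$ is a forbidden thread, trivial if $l=0$. By
\eqref{step} the procedure leads from $H'$ through $\Pi$ to $H$. Its cycles
are therefore the orbits with $n\geq1$, run backwards. By \eqref{rel} again,
the orbits with $n=0$ correspond to the oriented cycles of relations.
\end{proof}

\begin{example}\label{ex}
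Take an arrow $\alpha:1\to2$ and a loop $\beta$ at $2$, with
$\cP=\{\beta^2\}$. For suitable signs, $\tQ$ consists of the line
$1^+\to2^+\to2^-$ and the isolated vertex $1^-$. Then
$\pi=(1^+\;2^-\;1^-)(2^+)$, and the orbits have types $(2,1)$ and $(0,1)$.
\end{example}

\section{The trace form}\label{trace}

For a permitted thread $H$ let $M_H$ be the $A$-module whose basis is the
vertex set of $H$. The idempotent $1_v$ projects onto the basis vectors of the
form $(v,\pm1)$. An arrow $\alpha$ sends $\ts(\alpha)$ to $\te(\alpha)$ and
kills the other basis vectors.

The module $M_H$ has simple top, so it is indecomposable. It determines $H$:
the arrows of $H$ are those which act non-trivially, and there is at most one
trivial permitted thread at each vertex of $Q$. Thus
\[
\cM_A=\{M_H[i]\mid H\text{ a permitted thread},\ i\in\mathbb{Z}\}
\]
is a set of pairwise non-isomorphic indecomposable objects of $D^b(A)$.

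Put $\Lambda=\prod_H\End_\kk(M_H)$. It has a basis of matrix units $E_{yx}$,
with $x$ and $y$ in the same thread. The map $A\to\Lambda$ sends $1_v$ to
$E_{xx}+E_{\bar x\bar x}$, where $x=(v,1)$, and a non-trivial path of $\tQ$
from $x$ to $y$ to $E_{yx}$. So we may regard $A$ as a subalgebra of
$\Lambda$, and
\[
\dim\Lambda=\#W+2\dim J=2\dim A.
\]
In Example \ref{ex}, for instance, $\dim A=5$ and
$\Lambda=\operatorname{Mat}_3(\kk)\times\kk$.

For $t\in\kk^*$ let $u_t\in\Lambda$ be the diagonal matrix with entry $1$ at
each $(v,1)$ and entry $t$ at each $(v,-1)$. Conjugation by $u_t$ fixes the
$1_v$ and multiplies each path by $1$, $t$ or $t^{-1}$. It therefore restricts
to an automorphism $\theta_t$ of $A$. The differentials of a complex $X$ of
direct sums of modules $P_v$ are matrices over $A$. Applying $\theta_t$ to
their entries gives a complex $X_t$. This is functorial in $X$, and
$(X_t)_{t'}=X_{tt'}$.

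\begin{proposition}\label{triangle}
Let $X$ be a bounded complex of projective modules.
\begin{enumerate}
\item[(a)] There is a triangle
$X\to\Lambda\otimes_AX\to\nu(X_{-1})\to X[1]$.
\item[(b)] In $D^b(A)$ we have
$\Lambda\otimes_AX\cong\bigoplus_{M\in\cM_A}M^{\dim\Hom(X,M)}$.
\item[(c)] The number $h_A(X):=\sum_{M\in\cM_A}\dim\Hom(X,M)$ is finite and
even.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $u=u_{-1}$ and $\theta=\theta_{-1}$, and define
\[
\Phi:\Lambda\to DA,\qquad\Phi(\lambda)(a)=\tr(ua\lambda).
\]
This map is onto, since the trace form of $\Lambda$ is non-degenerate. An
element $a\in A$ has equal diagonal entries at $x$ and $\bar x$, so
$\tr(ua)=0$. Hence $A\subseteq\ker\Phi$, and equality holds because
$\dim\Lambda=2\dim A$. For $b,c\in A$ we have $cu=u\theta(c)$, whence
\[
\Phi(b\lambda c)(a)=\tr(u\,\theta(c)ab\,\lambda)
=\bigl(b\,\Phi(\lambda)\,\theta(c)\bigr)(a).
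\]
We obtain an exact sequence of bimodules
\begin{equation}\label{ses}
0\to A\to\Lambda\to(DA)_\theta\to0,
\end{equation}
where the right action on $DA$ is twisted by $\theta$. Now tensor with $X$,
and note that $(DA)_\theta\otimes_AX\cong DA\otimes_AX_{-1}$.

(b) As a bimodule, $\Lambda=\bigoplus_HM_H\otimes_\kk DM_H$. Moreover
$DM_H\otimes_AX\cong D\Hom_A(X,M_H)$. This complex of vector spaces is
homotopy equivalent to its cohomology, which is $D\Hom(X,M_H[i])$ in degree
$-i$.

(c) The number $h_A(X)$ is the total dimension of the cohomology of the
complex $\Hom_A(X,\bigoplus_HM_H)$. Modulo $2$ it agrees with the total
dimension of that complex, to which each summand $P_v$ of a term of $X$
contributes $2$.
\end{proof}

The twist in (a) disappears for the complexes that matter to us.

\begin{lemma}\label{rigid}
If $X$ is a bounded complex of projective modules with $\Hom(X,X[1])=0$, then
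$X_{-1}\cong X$.
\end{lemma}

\begin{proof}
Suppose first that $\kk$ is infinite. The complexes $\Hom_A(X,X_t)$ share one
underlying graded space $V$, and their differentials $\partial^i_t$ are
matrices over $\kk[t,t^{-1}]$. Let $r_i$ be the rank of $\partial^i_t$ over
$\kk(t)$. Then $r_i\geq\rk\partial^i_1$, while by hypothesis
\[
r_0+r_1\leq\dim V^1=\rk\partial^0_1+\rk\partial^1_1.
\]
So $r_0=\rk\partial^0_1$. Apply Cramer's rule with an $r_0\times r_0$ minor
that does not vanish at $t=1$. It extends $\mathrm{id}_X\in\ker\partial^0_1$
to a solution $f_t$ of $\partial^0_tf_t=0$ which is rational in $t$ and
regular at $1$. Since $\det f_1=1$, the chain map $f_t:X\to X_t$ is an
isomorphism for all but finitely many $t$. Choose $t$ with
$X\cong X_t$ and $X\cong X_{-t}$. Then $X_{-1}\cong(X_t)_{-1}=X_{-t}\cong X$.

If $\kk$ is finite, we get an isomorphism over its algebraic closure, hence
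over an extension of some finite degree $d$. Restriction of scalars gives
$X_{-1}^{\oplus d}\cong X^{\oplus d}$, and Krull-Schmidt applies.
\end{proof}

\section{Homological interpretation of the invariant}\label{hom}

For $x\in W$ let $J_x\subseteq A$ be the span of the non-trivial paths of
$\tQ$ starting at $x$. Thus $J_x=A\alpha$ if $x=\ts(\alpha)$, and $J_x=0$ if
$x$ is the end of a thread. The radical of $P_v$ is
$J_{(v,1)}\oplus J_{(v,-1)}$. By \eqref{rel} there are exact sequences
\begin{align}
0\to J_{\pi(x)}\to P_{e(\alpha)}\xrightarrow{\ \cdot\alpha\ }J_x\to0
&\qquad\text{for }x=\ts(\alpha),\label{syz1}\\
0\to J_{\pi(x)}\to P_{s(H)}\longrightarrow M_H\to0
&\qquad\text{for }x=\te(H),\label{syz2}
\end{align}
where $1_{s(H)}$ is sent to the generator $\ts(H)$ of $M_H$.

\subsection{Orbits which meet a thread}

\begin{lemma}\label{nak}
The objects of $\cM_A$ are perfect, and $\nu M_H\cong M_{H'}[l_H]$. For
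$N\in\cM_A$ we have $h_A(N)=2$, and $\Hom(N,N[1])=0$ unless
$\nu N\cong N[1]$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{step} and write $x_i=(v_i,c_i)$. Splicing
\eqref{syz2} and \eqref{syz1} gives a projective resolution $X$ of $M_H$,
\[
0\to P_{v_l}\xrightarrow{\ \cdot\alpha_l\ }\cdots
\xrightarrow{\ \cdot\alpha_1\ }P_{v_0}\to M_H\to0.
\]
The right module $DM_{H'}$ is the module of the thread $H'$ for the opposite
algebra. Reading \eqref{step} backwards, the same argument gives its
resolution
\[
0\to1_{v_0}A\xrightarrow{\ \alpha_1\cdot\ }\cdots
\xrightarrow{\ \alpha_l\cdot\ }1_{v_l}A\to DM_{H'}\to0.
\]
Its projective part is $\Hom_A(X,A)$. Hence
$\nu X\cong D\Hom_A(X,A)\cong M_{H'}[l]$.

Since $M_H$ is a $\Lambda$-module, the quasi-isomorphism $X\to M_H$ factors
through $X\to\Lambda\otimes_AX$. So the triangle of Proposition
\ref{triangle}(a) splits. Also $X_{-1}\cong X$, by multiplying the terms of
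$X$ by suitable signs. Thus $\Lambda\otimes_AX\cong X\oplus\nu X$. Comparing
with Proposition \ref{triangle}(b) and shifting, we find that for
$N,M\in\cM_A$ the dimension of $\Hom(N,M)$ is the multiplicity of $M$ in
$N\oplus\nu N$. This proves the remaining claims.
\end{proof}

For $N\in\cM_A$ let $n\geq1$ be minimal such that $\nu^nN$ is a shift of $N$,
say $\nu^nN\cong N[m]$. We call $(n,m)$ the \emph{type} of $N$. By Lemma
\ref{nak}, the type of $M_H[i]$ is that of the $\pi$-orbit of $\te(H)$. Hence,
for $n\geq1$,
\begin{equation}\label{type}
n\,\phi_A(n,m)=\#\{\text{objects of $\cM_A$ of type $(n,m)$, up to shift}\}.
\end{equation}

\subsection{Cycles of relations}

The following is the part of Kalck's theorem \cite[Theorem 2.5]{Ka} that we
need.

\begin{proposition}\label{sing}
The shift has exactly $\phi_A(0,m)$ orbits of size $m$ on the isomorphism
classes of indecomposable objects of $\Dsg(A)$.
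\end{proposition}

\begin{proof}
Let $C\subseteq W$ be the union of the $\pi$-orbits with $n=0$. By
\eqref{syz1}, in $\Dsg(A)$ we have $J_x[-1]\cong J_{\pi(x)}$ for $x\in C$, and
$J_x\cong0$ for $x\notin C$. So it suffices to show that each object of
$\Dsg(A)$ is isomorphic to $\bigoplus_{x\in C}J_x^{c_x}$ for unique
multiplicities $c_x$.

\emph{Existence.} Let $(P,d)$ be a minimal projective resolution of an object
of $D^b(A)$. For $i\ll0$ the module $K=\ker d^i=\operatorname{im}d^{i-1}$ lies
in $JP^i$, and $P\cong K[1-i]$ in $\Dsg(A)$. The hereditary algebra
$\Gamma=\kk\tQ\subseteq\Lambda$ contains $A$ and has radical $J$. Therefore
$JP^i$ and $JP^{i+1}$ are direct sums of left ideals of $\Gamma$, hence
projective over $\Gamma$. The map $d^i:JP^i\to JP^{i+1}$ is right
multiplication by a matrix, so it is $\Gamma$-linear. Its image is projective,
so its kernel $K$ is a direct summand of $JP^i$. Now $JP^i$ is a direct sum of
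$A$-modules $J_x$, each zero or with simple top. By Krull-Schmidt, so is $K$.

\emph{Uniqueness.} Let $x,y\in C$, and let $\alpha_i$ be the arrow starting at
$\pi^i(x)$. By \eqref{syz1}, for $i\geq1$ the space $\Ext^i_A(J_x,J_y)$ is the
cohomology of
\[
1_{s(\alpha_i)}J_y\xrightarrow{\ \alpha_i\cdot\ }1_{e(\alpha_i)}J_y
\xrightarrow{\ \alpha_{i+1}\cdot\ }1_{e(\alpha_{i+1})}J_y.
\]
The kernel is spanned by the paths in $J_y$ with last arrow $\alpha_i$. All of
them lie in the image, except for $\alpha_i$ itself if it belongs to $J_y$. So
the dimension is $1$ if $\pi^i(x)=y$, and $0$ otherwise. For
$Y=\bigoplus_{x\in C}J_x^{c_x}$ this gives $c_y=\dim\Hom(Y,J_y[i])$ whenever
$i$ is a positive multiple of the order of $\pi$. By \ref{der}(ii), a morphism
with perfect cone induces isomorphisms on $\Hom(-,J_y[i])$ for $i\gg0$. Hence
$c_y$ depends only on the isomorphism class of $Y$ in $\Dsg(A)$.
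\end{proof}

\section{Proof of the invariance}\label{inv}

Fix gentle algebras $A$ and $B$ and an equivalence $F:D^b(A)\to D^b(B)$.

\subsection{The parity argument}

\begin{theorem}\label{key}
If $N\in\cM_A$ is not of type $(1,1)$, then $FN$ is isomorphic to an object of
$\cM_B$.
\end{theorem}

\begin{proof}
Represent $FN$ by a bounded complex $X$ of projective $B$-modules. Then
$\nu X\not\cong X[1]$, and $\Hom(X,X[1])=0$ by Lemma \ref{nak}. Proposition
\ref{triangle} and Lemma \ref{rigid}, applied to $B$, give a triangle
\[
X\to E\to\nu X\xrightarrow{\ w\ }X[1].
\]
Here $E$ is a direct sum of an even number of objects $M\in\cM_B$, each with
$\Hom(X,M)\neq0$. As $w$ is not invertible, $E\neq0$, so there are at least
two summands.

For a perfect object $Y$ of $D^b(B)$ put
\[
g(Y)=\sum_{L\in\cM_A}\dim\Hom(Y,FL)=h_A(F^{-1}Y).
\]
This number is even by Proposition \ref{triangle}(c), applied to $A$. By Lemma
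\ref{nak} we have $g(X)=g(\nu X)=2$. For each of the summands $M$ of $E$,
\[
\Hom(M,F\nu N)\cong\Hom(M,\nu X)\cong D\Hom(X,M)\neq0.
\]
So $g(M)\neq0$, which means $g(M)\geq2$. Therefore $g(E)\geq4$.

On the other hand, each $L\in\cM_A$ gives an exact sequence
\[
\Hom(X[1],FL)\xrightarrow{\,w^*_L\,}\Hom(\nu X,FL)\to\Hom(E,FL)\to\Hom(X,FL).
\]
Summing over $L$ we get $g(E)\leq2+2-\sum_L\rk w^*_L$. Hence every $w^*_L$
vanishes. For $L=N[1]$, evaluation at an isomorphism $X[1]\to FL$ gives $w=0$.
Thus the indecomposable object $X$ is a direct summand of $E$, and the claim
follows from Krull-Schmidt.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem A]
Let $n\geq1$ and $(n,m)\neq(1,1)$. The functor $F$ commutes with $\nu$ and
with the shift. By Theorem \ref{key}, applied to $F$ and to a quasi-inverse,
it induces a bijection between the objects of type $(n,m)$ in $\cM_A$ and in
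$\cM_B$. So $\phi_A(n,m)=\phi_B(n,m)$ by \eqref{type}. Proposition \ref{sing}
gives $\phi_A(0,m)=\phi_B(0,m)$ for all $m$. Finally, the two quivers have the
same number of vertices, so the first formula in \eqref{count} yields
$\phi_A(1,1)=\phi_B(1,1)$.
\end{proof}

Corollary B follows from Theorem A and the two formulas in \eqref{count}.

\section{Discussion of the proof}\label{disc}

The only representation theory used without proof is the list of general facts
in Section \ref{der} and the heredity of path algebras of lines. Theorem
\ref{key} replaces the step of the earlier approaches in which one lists all
indecomposable objects in order to recognize the modules $M_H$ among them. The
count \eqref{count} replaces the study of the outer automorphism group.

\begin{remark}
The type $(1,1)$ has to be excluded in Theorem \ref{key}. For the Kronecker
algebra the modules $M_H$ are two members of the family of simple regular
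modules indexed by $\mathbb{P}^1(\kk)$, and the automorphisms of the algebra
permute this family transitively.
\end{remark}

Several ingredients are known in other forms. The permutation $\pi$ describes
the faces of the ribbon graph of $A$, see \cite{OPS,JM}. The inclusion
$A\subseteq\kk\tQ$ appears in \cite{BuD,GIK}. The sequence \eqref{ses} can be
seen as an elementary form of the relative Calabi-Yau structures of Brav and
Dyckerhoff \cite{BrD}, and as a finite-dimensional counterpart of the
factorization in \cite{Gn}. Lemma \ref{rigid} is a special case of Voigt's
principle that rigid objects have open orbits; for complexes see \cite{HS}.
The dimensions found in Lemma \ref{nak} are those of \cite{GZ}. The
description of syzygies in Proposition \ref{sing} is a special case of
\cite{ZH}. What we have not found in the literature is the deduction of
Theorem \ref{key} from \eqref{ses} by parity.

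\end{document}
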